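\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Kth}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\gC}{\mathcal S}
\newcommand{\gG}{\mathfrak g}
\newcommand{\gH}{\mathfrak h}
\newcommand{\Lm}{\mathrm L}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\pagestyle{plain}

\title{Positive energy representations and the Baum--Connes assembly map for Kac--Moody groups}
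\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K(A)$ be the unitary form of a symmetrizable Kac--Moody group. We study all of its unitary representations of positive energy, with no smoothness assumption. In indefinite type these include every representation with weights in the Tits cone. If $A$ is $2$-spherical, we show that they are sums of integrable highest weight representations. Otherwise the highest weight representations deform in continuous families. In either case they are the representations of a $C^*$-algebra, whose K-theory receives an assembly map from the Tits building. We prove that this map is always split injective, and that it is an isomorphism when the graph of spherical pairs is chordal. This covers the affine, hyperbolic, simply laced, compact and extended compact types. Dirac induction then inverts the correspondence of Freed--Hopkins--Teleman and Kitchloo.
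\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
For a locally compact group $G$, the Baum--Connes assembly map \cite{BCH} relates the equivariant K-homology of the classifying space for proper actions to the K-theory of a group $C^*$-algebra. The first object is built out of compact subgroups. The second is built out of unitary representations of $G$ itself. When the map is an isomorphism, it says what the topological invariant means.

\medskip
\noindent
The unitary form $K(A)$ of an infinite dimensional Kac--Moody group is not locally compact, but one side of this picture is available. Kitchloo \cite{Ki} showed that the topological Tits building $X(A)$ classifies proper $K(A)$-actions, and defined its Dominant K-theory. For $A$ of compact type he identified the reduced groups with the Grothendieck group of integrable highest weight representations. For loop groups this is the theorem of Freed, Hopkins and Teleman \cite{FHT}.

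\medskip
\noindent
In that work the dominant representations are \emph{defined} to be the sums of highest weight modules of the Lie algebra. Two questions remain. Can these representations be recognized from the group alone? And is the correspondence a Baum--Connes isomorphism, with a $C^*$-algebra on the other side? The first of these is needed for the second, since a group $C^*$-algebra sees every representation, whether or not it comes from a Lie algebra.

\medskip
\noindent
The object of this paper is to answer both. We consider all unitary representations whose weights are bounded above. If any two simple reflections generate a finite group, then the highest weight representations are rigid and there are no others. If not, there are uncountably many other irreducible ones. This happens already for polynomial loops on $SU(2)$. We construct the $C^*$-algebra of all these representations and compute its K-theory. Under a condition on the Dynkin diagram which holds in every case treated in \cite{Ki}, the assembly map is an isomorphism. So the building classifies positive energy representations up to stable deformation, whether or not they are smooth. For the remaining diagrams we prove split injectivity only.

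\medskip
\noindent
Let us place this among earlier results. Smooth positive energy representations of smooth loop groups are classified in \cite{PS}, and Zellner \cite{Ze} showed that continuity is enough there. Henriques \cite{He} studies those groups as colimits, and Neeb, Salmasian and Zellner \cite{NSZ} attach $C^*$-algebras to semibounded representations of Lie groups. These results concern Lie groups, and do not apply to the minimal group $K(A)$. Takata \cite{Ta} conjectured that the Freed--Hopkins--Teleman isomorphism should be the inverse of an assembly map, and developed the index theory for loop groups of tori. Loizides \cite{Lo} described the inverse, using the assembly map of a locally compact subgroup. Theorem \ref{dirac} gives a form of Takata's conjecture for the whole group, with assembly understood as in Davis--L\"uck \cite{DL}.

\medskip
\noindent
Several of our ideas are borrowed. The description of $K(A)$ as an amalgam is due to Kac and Peterson \cite{KP}. Recognition from rank two is familiar for crystals \cite{St}. Truncation to a saturated set of weights is the idea behind generalized Schur algebras \cite{Do}, and our deformations are a form of bending \cite{JM}. The K-theory of amalgamated products goes back to Cuntz \cite{Cu}, and we use the theorem of Fima and Germain \cite{FG}.

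\subsection{Organization of the Paper:}
Section 2 contains the background and the statements. Section 3 treats the $2$-spherical case and includes a Borel--Weil theorem. In Section 4 we deform highest weight representations. The $C^*$-algebra is studied in Section 5, and its K-theory and the assembly map in Section 6. Section 7 is on Dirac induction. In Section 8 we classify representations up to deformation, and Section 9 collects some remarks.

\section{Background and Statement of Results}

\noindent
We mostly follow the notation of \cite{Ki}. Throughout, $A=(a_{ij})_{i,j\in I}$ is a symmetrizable generalized Cartan matrix. The Lie algebra $\gG(A)$ has Cartan subalgebra $\gH$ and Chevalley generators $e_i,f_i,h_i$, and $\alpha_j(h_i)=a_{ij}$. Let $T\subset K(A)$ be the maximal torus, $P=\gH_\Z^*$ its weight lattice, and $W$ the Weyl group with generators $r_i$. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots. Fix $\rho\in P$ with $\rho(h_i)=1$ for all $i$.

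\medskip
\noindent
For $J\subseteq I$, let $K_J$ be the unitary Levi factor and $W_J$ its Weyl group. Thus $K_\varnothing=T$ and $K_I=K(A)$. We abbreviate $K_{\{i\}}$ and $K_{\{i,j\}}$ to $K_i$ and $K_{ij}$. Let $\gC(A)$ be the poset of those $J$ for which $W_J$ is finite. For such $J$, the group $K_J$ is a compact connected Lie group. The building and the Davis complex are
\[ X(A)=\hocolim_{J\in\gC(A)}K(A)/K_J,\qquad \Sigma=\hocolim_{J\in\gC(A)}W/W_J. \]
The complex $\Sigma$ is contractible \cite{Da}. We use two standard sets of facts.

\medskip
\noindent
(F1) The group $K_J$ is the amalgam of the groups $K_S$ with $S\subseteq J$ and $S\in\gC(A)$, both as an abstract and as a topological group. Its topology is determined by an increasing sequence of compact sets \cite{KP,GGH}.

\medskip
\noindent
(F2) The Chevalley and Serre relations define $\gG(A)$. An integrable highest weight module is irreducible, and we denote it by $\Lm(\lambda)$. It is unitary, its weight spaces are finite dimensional, its weights lie in the convex hull of $W\lambda$, and it satisfies the Weyl--Kac formula \cite[Chapters 9--11]{Ka}. The same holds for $K_J$, with modules $\Lm_J(\lambda)$ indexed by the \emph{$J$-dominant} weights, those with $\lambda(h_j)\ge0$ for $j\in J$. We use the same symbols for the Hilbert completions.

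\medskip
\noindent
Let $\Gamma(A)$ be the graph on $I$ in which $i\ne j$ are joined when $\{i,j\}\in\gC(A)$, that is, when $a_{ij}a_{ji}\le3$. A subset $J$ is \emph{$2$-spherical} if any two of its elements are joined, and $A$ is $2$-spherical if $I$ is. A graph is \emph{chordal} if every cycle of length at least four has a chord.

\begin{defn}\label{bounded}
A $W$-invariant set $\Omega\subseteq P$ is \emph{bounded above} if
\begin{enumerate}
\item for each $\mu\in\Omega$, only finitely many $\nu\in\Omega$ satisfy $\nu\ge\mu$, and
\item for each dominant $\lambda\in\Omega$, all weights of $\Lm(\lambda)$ lie in $\Omega$.
\end{enumerate}
An \emph{$\Omega$-representation} of $K_J$ is a unitary representation of the abstract group $K_J$ which is a Hilbert sum of $T$-weight spaces, with weights in $\Omega$.
\end{defn}

\noindent
Let $\Omega^J$ be the set of $J$-dominant elements of $\Omega$, and put $\Omega^+=\Omega^I$. By (1), a $W_J$-orbit in $\Omega$ has a maximal element. So it meets $\Omega^J$, and it does so in exactly one point. The following claim, proved in Section 5, gives the main examples.

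\begin{claim}\label{examples}
Let $A$ be indecomposable. Let $d\in\gH_\R$ satisfy $\alpha_i(d)\ge0$ for all $i$, with at least one strict inequality. Then
\[ \Omega_d=\{\mu\in P \mid (w\mu)(d)\le0 \text{ for all } w\in W\} \]
is bounded above. If $A$ is of indefinite type, the set of all weights in the Tits cone is of this form.
\end{claim}

\noindent
The weights of any representation of $K(A)$ form a $W$-invariant set. So the $\Omega_d$-representations are those on which the energy $-d$ is nonnegative. For a loop group, with $d$ the generator of rotations, this is the usual positive energy condition.

\medskip
\noindent
Our first result needs neither unitarity nor a bound on the weights. A vector is \emph{$K_S$-finite} if it lies in a finite dimensional $K_S$-invariant subspace. The complexified Lie algebra of a compact $K_S$ acts on such vectors.

\begin{thm}\label{local}
Let $A$ be $2$-spherical, and let $V$ be a continuous representation of $K(A)$ on a complete locally convex space. Let $v\ne0$ be a vector of weight $\lambda$ which, for each $i$, is $K_i$-finite and killed by $e_i$. Then the linear span of $K(A)v$ is isomorphic to the algebraic module $\Lm(\lambda)$.
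\end{thm}

\begin{thm}\label{classify}
\begin{enumerate}
\item If $A$ is $2$-spherical and $\Omega$ is bounded above, then every $\Omega$-representation of $K(A)$ is a Hilbert sum of copies of the $\Lm(\lambda)$, $\lambda\in\Omega^+$.
\item Suppose that $i\ne j$ and $a_{ij}a_{ji}\ge4$. Let $\lambda$ be dominant with $\lambda(h_i),\lambda(h_j)>0$. Then $K(A)$ has a continuum of inequivalent irreducible continuous unitary representations with highest weight $\lambda$, whose weights are weights of $\Lm(\lambda)$.
\end{enumerate}
\end{thm}

\noindent
So in indecomposable indefinite type, the condition that the weights lie in the Tits cone characterizes the dominant representations of \cite{Ki} if and only if $A$ is $2$-spherical.

\bigskip
\noindent
{\bf The dominant $C^*$-algebra}.

\medskip
\noindent
From now on we fix a set $\Omega$ that is bounded above. In an $\Omega$-representation, let $p_\mu$ be the projection onto the weight space of $\mu$. We put $p_\mu=0$ for $\mu\notin\Omega$.

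\begin{defn}
Let $\cA_J$ be the $C^*$-algebra generated by the operators $g\,p_\mu$, for $g\in K_J$ and $\mu\in\Omega$, on the direct sum of all cyclic $\Omega$-representations of $K_J$. The \emph{dominant $C^*$-algebra} of $K(A)$ is $\cA=\cA_I$.
\end{defn}

\noindent
We will see that the nondegenerate representations of $\cA_J$ are exactly the $\Omega$-representations of $K_J$, and that inclusions of subsets induce homomorphisms. For $J\in\gC(A)$ and $\Omega$ the weights in the Tits cone of an indefinite $A$, the group $\Kth_0(\cA_J)$ is the dominant representation ring of $K_J$ from \cite{Ki}. Let $\Kth$ denote a functorial K-theory spectrum for $C^*$-algebras \cite{Jo}. As in \cite{DL}, we define the homology of the building and its \emph{assembly map} by
\[ \mathrm{As}:\ \Kth^\Omega_*(X(A)):=\pi_*\hocolim_{J\in\gC(A)}\Kth(\cA_J)\longrightarrow \Kth_*(\cA). \]
Let $\cB$ be the $c_0$-sum of the algebras of compact operators $\cK(\Lm(\lambda))$, $\lambda\in\Omega^+$. The group $\Kth_0(\cB)$ is free on classes $[\Lm(\lambda)]$ of rank one projections. It is the Grothendieck group of these highest weight representations. There is a natural surjection $q:\cA\to\cB$.

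\begin{thm}\label{main}
\begin{enumerate}
\item For every $A$, the composite $q_*\circ\mathrm{As}$ is an isomorphism. In particular, $\mathrm{As}$ is split injective.
\item If $\Gamma(A)$ is chordal, then $\mathrm{As}$ and $q_*$ are isomorphisms:
\[ \Kth^\Omega_0(X(A))\cong\Kth_0(\cA)\cong\bigoplus_{\lambda\in\Omega^+}\Z\,[\Lm(\lambda)],\qquad \Kth^\Omega_1(X(A))=\Kth_1(\cA)=0. \]
\item If $A$ is $2$-spherical, then $q$ itself is an isomorphism.
\end{enumerate}
\end{thm}

\noindent
The graph $\Gamma(A)$ is chordal if $|I|\le3$, or if at most one edge is missing. Affine matrices and matrices of compact type are $2$-spherical when $|I|\ge3$, and hyperbolic matrices are $2$-spherical when $|I|\ge4$. In the extended compact type of \cite{Ki}, at most one edge is missing. So (2) applies to all of these, and to every simply laced diagram.

\begin{thm}\label{dirac}
For $\lambda\in\Omega^+$, the sum
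\[ \Ind(\lambda+\rho)=\sum_{w\in W}(-1)^{l(w)}\,[p_{\lambda+\rho-w\rho}]\ \in\ \Kth_0(\cA) \]
is finite, and $q_*\Ind(\lambda+\rho)=[\Lm(\lambda)]$. These classes form a basis for the image of the assembly map. If $\Gamma(A)$ is chordal, they form a basis of $\Kth_0(\cA)$.
\end{thm}

\noindent
We explain in Section 7 why this is Dirac induction. The last result is a concrete form of Theorem \ref{main}. Call an $\Omega$-representation \emph{admissible} if its weight spaces are finite dimensional. A \emph{deformation} is a family $\pi_t$, $t\in[0,1]$, of such representations on one Hilbert space, with a fixed $T$-action, such that each $\pi_t(g)$ is strongly continuous in $t$.

\begin{thm}\label{deform}
Let $\Gamma(A)$ be chordal. Two admissible $\Omega$-representations of $K(A)$ are deformation equivalent if and only if they have the same character. The characters that occur are the $W$-invariant functions $\Omega\to\Z$ which, for every $2$-spherical $J$, are nonnegative combinations of the $\ch\Lm_J(\lambda)$. After adding a sum of highest weight representations, every admissible $\Omega$-representation deforms to such a sum.
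\end{thm}

\section{Highest weight vectors in the $2$-spherical case}

\noindent
The difficulty in Theorem \ref{local} is that we are given no common domain for the operators $e_i$ and $f_i$. Each compact subgroup has its own space of finite vectors, and $f_i$ has no evident reason to preserve the $K_{jk}$-finite ones. The next lemma supplies the domain.

\begin{lemma}\label{finite}
Let $\{j,k\}\in\gC(A)$, and let $V$ be a continuous representation of $K_{jk}$ on a complete locally convex space. Let $y$ be a weight vector which is $K_j$-finite and $K_k$-finite. If $e_jy$ and $e_ky$ are $K_{jk}$-finite, then so is $y$.
\end{lemma}

\begin{proof}
For an irreducible representation $\sigma$ of $K_{jk}$, let $P_\sigma$ be the isotypical projection. It commutes with $K_{jk}$. Hence it commutes with $e_j$ on $K_j$-finite vectors, and likewise with $e_k$. By hypothesis, $P_\sigma e_jy=P_\sigma e_ky=0$ for all but finitely many $\sigma$. For these $\sigma$, the vector $P_\sigma y$ is killed by $e_j$ and $e_k$. So it is zero unless the highest weight of $\sigma$ is the weight of $y$. It follows that only finitely many $P_\sigma y$ are nonzero. By the Peter--Weyl theorem, $y$ is their sum, and each of them is $K_{jk}$-finite.
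\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $F_{-1}=0$, $F_0=\C v$, and $F_{n+1}=F_n+\sum_i f_iF_n$. We show by induction on $n$ that $F_n$ is spanned by weight vectors which are $K_S$-finite for all $|S|\le2$, and that $e_jF_n\subseteq F_{n-1}$ for all $j$. In particular, the definition of $F_{n+1}$ makes sense. The case $n=0$ follows from Lemma \ref{finite}.

\medskip
\noindent
Let $x\in F_n$ be a weight vector and let $y=f_ix$. For any $j$, the vector $x$ is $K_{ij}$-finite. So $y$ is $K_{ij}$-finite, and therefore $K_j$-finite. Computing in a finite dimensional representation of $K_{ij}$, we get
\[ e_jy=f_ie_jx+\delta_{ij}\,h_ix\ \in\ F_n. \]
By induction, $e_jy$ and $e_ky$ are $K_{jk}$-finite for any $j,k$. Lemma \ref{finite} now shows that $y$ is $K_{jk}$-finite. This completes the induction.

\medskip
\noindent
The union $F$ of the $F_n$ is stable under $\gH$ and under all $e_i,f_i$. Each Chevalley or Serre relation involves at most two indices $i,j$, and it holds on $F$ because $F$ consists of $K_{ij}$-finite vectors. So $F$ is an integrable highest weight module over $\gG(A)$, and $F\cong\Lm(\lambda)$ by (F2). The group $K_i$ is connected. Hence it preserves $F$, and acts there by exponentiating its Lie algebra. Since the $K_i$ generate $K(A)$, the isomorphism is $K(A)$-equivariant, and $F$ is the span of $K(A)v$.
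\end{proof}

\begin{claim}\label{cont}
Every $\Omega$-representation $H$ of $K_J$ is continuous. If $S\subseteq J$ and $S\in\gC(A)$, then each weight space $H_\mu$ meets only finitely many $K_S$-types.
\end{claim}

\begin{proof}
The action of $T$ is continuous. Choose $g_1,\dots,g_m\in K_S$ so that the corresponding conjugates of the Lie algebra of $T$ span the Lie algebra of $K_S$. The map $T^m\to K_S$ sending $(t_a)$ to $\prod_a g_at_ag_a^{-1}$ is a submersion at the identity, so it has a continuous local section. Hence the action of $K_S$ is continuous at the identity, and so everywhere. By (F1), the action of $K_J$ is continuous. A $K_S$-type meeting $H_\mu$ has highest weight $\nu\in\Omega$ with $\nu\ge\mu$, and there are finitely many such $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify} (1)]
Let $H\ne0$ be an $\Omega$-representation. By Definition \ref{bounded}, it has a maximal weight $\lambda$. A nonzero $v\in H_\lambda$ is $K_i$-finite by Claim \ref{cont}, and $e_iv\in H_{\lambda+\alpha_i}=0$. By Theorem \ref{local}, $v$ generates a copy of $\Lm(\lambda)$. The invariant inner product on $\Lm(\lambda)$ is unique up to a scalar, so the closure of this copy is the Hilbert completion. Now take a maximal orthogonal family of such subspaces. Its complement is an $\Omega$-representation that contains no such subspace, and is therefore zero.
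\end{proof}

\noindent
Both proofs apply without change to $K_J$, for any $2$-spherical $J\subseteq I$.

\medskip
\noindent
Theorem \ref{local} also gives a Borel--Weil theorem that needs no complex structure on the flag space as a whole. For $\lambda$ dominant, consider continuous functions $s$ on $K(A)$ with $s(gt)=\lambda(t)s(g)$ for $t\in T$. They are the sections of a line bundle over $K(A)/T$. Call $s$ \emph{separately holomorphic} if it is holomorphic on each projective line $gK_i/T$. By the Borel--Weil theorem in rank one, this means that $k\mapsto s(gk)$ is a matrix coefficient $\xi(kv_\lambda)$ of $\Lm_{\{i\}}(\lambda)$, where $v_\lambda$ is the highest weight vector.

\begin{cor}
If $A$ is $2$-spherical, then every separately holomorphic section is of the form $s(g)=\xi(gv_\lambda)$, for a unique linear functional $\xi$ on the algebraic module $\Lm(\lambda)$.
\end{cor}

\begin{proof}
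By (F1), the continuous functions on $K(A)$ form a Fr\'echet space, on which right translation is continuous. The hypothesis says that $s$ is zero or a highest weight vector for each $K_i$. Theorem \ref{local} gives an equivariant map from $\Lm(\lambda)$ to this space taking $v_\lambda$ to $s$. Let $\xi$ be its composite with evaluation at the identity. It is unique because the vectors $gv_\lambda$ span $\Lm(\lambda)$.
\end{proof}

\section{Bending highest weight representations}

\noindent
Suppose that $J=J_1\cup J_2$, and that no edge of $\Gamma(A)$ joins $J_1\setminus J_2$ to $J_2\setminus J_1$. Put $N=J_1\cap J_2$. Any member of $\gC(A)$ contained in $J$ is then contained in $J_1$ or in $J_2$. By (F1) and the Coxeter presentation, we get
\begin{equation}\label{split}
K_J=K_{J_1}*_{K_N}K_{J_2},\qquad W_J=W_{J_1}*_{W_N}W_{J_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{classify} (2)]
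Apply \eqref{split} with $J_1=I\setminus\{j\}$ and $J_2=I\setminus\{i\}$. Let $\pi$ be the representation on $\Lm(\lambda)$ and $v$ a unit highest weight vector. Write $\lambda_k=\lambda(h_k)$ and $\nu=\lambda-\alpha_i-\alpha_j$. The weight space of $\nu$ is spanned by $x=f_if_jv$ and $y=f_jf_iv$, and
\[ \langle x,x\rangle=\lambda_j(\lambda_i-a_{ij}),\qquad \langle y,y\rangle=\lambda_i(\lambda_j-a_{ji}),\qquad \langle x,y\rangle=\lambda_i\lambda_j. \]
Since $a_{ij}$ and $a_{ji}$ are negative, $x$ and $y$ are independent. They are killed by $e_k$ for $k\in N$, because $\nu+\alpha_k\not\le\lambda$. So they generate a $K_N$-subrepresentation $\Lm_N(\nu)\otimes\C^2$. Let $u\in U(2)$ act on the second factor of this subspace, and trivially on its orthogonal complement. Then $u$ commutes with $K_N$, and it fixes $v$, $f_iv$ and $f_jv$.

\medskip
\noindent
By \eqref{split}, there is a continuous unitary representation $\pi_u$ equal to $\pi$ on $K_{J_1}$ and to $u\pi u^{-1}$ on $K_{J_2}$. It has the same weight spaces as $\pi$. Let $H_u$ be the closed subrepresentation generated by $v$. It is irreducible. Indeed, in any orthogonal decomposition of $H_u$, the one dimensional weight space $\C v$ lies in one summand.

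\medskip
\noindent
In $H_u$, the vectors $f_if_jv$ and $f_jf_iv$ are $x$ and $uy$. The angle between the lines they span is an invariant of the unitary equivalence class of $H_u$. As $u$ varies, this angle takes every value in $[0,\pi/2]$.
\end{proof}

\section{Structure of the dominant $C^*$-algebra}

\noindent
We first verify the examples of sets that are bounded above.

\begin{proof}[Proof of Claim \ref{examples}]
Condition (2) of Definition \ref{bounded} holds because $\Omega_d$ is the set of weights in a convex $W$-invariant set. For (1), let $h$ lie in the convex hull of $Wd$ and satisfy $\alpha_j(h)\ge0$ for all $j$. Suppose that $\alpha_i(h)>0$, and replace $h$ by $\frac34h+\frac14r_ih$. This halves $\alpha_i(h)$, does not decrease any other $\alpha_j(h)$, and makes $\alpha_j(h)$ positive whenever $a_{ij}<0$. Start from $h=d$ and repeat. Since the Dynkin diagram is connected, we reach an element $h$ with all $\alpha_j(h)>0$. Every $\nu\in\Omega_d$ satisfies $\nu(h)\le0$, and this bounds the number of simple roots that can be added to a given $\mu$.

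\medskip
\noindent
If $A$ is indefinite, there is an element $d=-\sum u_ih_i$ with all $u_i>0$ and all $\alpha_j(d)>0$ \cite[Theorem 4.3]{Ka}. Each $wd$ is obtained from $d$ by subtracting a nonnegative combination of simple coroots. So $\lambda(wd)\le0$ for all dominant $\lambda$, and $\Omega_d$ contains every weight in the Tits cone. Conversely, every element of $\Omega_d$ is conjugate to a dominant weight.
\end{proof}

\begin{claim}\label{host}
The algebra $\cA_J$ is separable, and the finite sums of the $p_\mu$ form an approximate unit. Its nondegenerate representations are exactly the $\Omega$-representations of $K_J$. For $J'\subseteq J$ there is a nondegenerate homomorphism $\cA_{J'}\to\cA_J$, functorial in the inclusion.
\end{claim}

\begin{proof}
By Claim \ref{cont}, for $k\in K_i$ the operator $kp_\mu$ takes values in a finite sum of weight spaces, and depends continuously on $k$ in norm. The finitely many weights involved do not depend on the representation. Since $T$ and the $K_i$ with $i\in J$ generate $K_J$, each $gp_\mu$ is a finite sum of products of such operators, and takes values in finitely many weight spaces. This gives the first sentence.

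\medskip
\noindent
The identities $g(g'p_\mu)=(gg')p_\mu$ and $g(g'p_\mu)^*=(gp_\mu)(g'p_\mu)^*$ show that $K_J$ acts by unitary multipliers of $\cA_J$. So a nondegenerate representation of $\cA_J$ gives a unitary representation of $K_J$. In it $\sum p_\mu=1$, and $T$ acts on the range of $p_\mu$ by $\mu$. The converse holds by the definition of $\cA_J$. The homomorphisms are obtained by restricting representations.
\end{proof}

\noindent
Let $\lambda\in\Omega^J$, and let $\lambda^+$ be its dominant $W$-conjugate. The extremal vector of weight $\lambda$ in $\Lm(\lambda^+)$ is killed by $e_j$ for $j\in J$. Hence
\begin{equation}\label{occurs}
\Lm_J(\lambda)\ \text{ is a $K_J$-subrepresentation of }\ \Lm(\lambda^+).
\end{equation}
In particular, it is an $\Omega$-representation. Let $\cB_J$ be the $c_0$-sum of the algebras $\cK(\Lm_J(\lambda))$ for $\lambda\in\Omega^J$.

\begin{claim}\label{compact}
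The representations $\Lm_J(\lambda)$ define a surjection $q_J:\cA_J\to\cB_J$. It is an isomorphism if $J$ is $2$-spherical.
\end{claim}

\begin{proof}
The projection $p_\mu$ has finite rank in each $\Lm_J(\lambda)$, and it vanishes there unless $\lambda\ge\mu$. So the image of $\cA_J$ lies in $\cB_J$. The representations $\Lm_J(\lambda)$ are irreducible and pairwise inequivalent, so the structure theory of algebras of compact operators shows that the image is all of $\cB_J$. If $J$ is $2$-spherical, every representation of $\cA_J$ factors through $q_J$ by Theorem \ref{classify} (1).
\end{proof}

\noindent
This proves Theorem \ref{main} (3).

\medskip
\noindent
If $n\in K_J$ normalizes $T$ and represents $w\in W_J$, then $np_\mu$ is a partial isometry in $\cA_J$ from $p_\mu$ to $p_{w\mu}$. So we have homomorphisms, natural in $J$,
\[ c_J:\ \Z[\Omega/W_J]\longrightarrow\Kth_0(\cA_J),\qquad \mu\longmapsto[p_\mu]. \]

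\begin{claim}\label{triangular}
For every $J$, the composite $(q_J)_*\,c_J$ is an isomorphism.
\end{claim}

\begin{proof}
Both groups have bases indexed by $\Omega^J$, and
\[ (q_J)_*[p_\mu]=\sum_{\lambda\in\Omega^J}\dim\Lm_J(\lambda)_\mu\ [\Lm_J(\lambda)]. \]
For $\mu\in\Omega^J$ this is $[\Lm_J(\mu)]$ plus terms with $\lambda>\mu$. There are finitely many elements of $\Omega$ above $\mu$, so the matrix is invertible over $\Z$.
\end{proof}

\section{K-theory and the assembly map}

\noindent
We begin with the homology of the building, for an arbitrary $A$.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Members of $\gC(A)$ are $2$-spherical. By Claims \ref{compact} and \ref{triangular}, on $\gC(A)$ we have $\Kth_1(\cA_J)=0$, and $c_J$ is a natural isomorphism. The spectral sequence of the homotopy colimit therefore has
\[ E^2_{p,*}=\varinjlim{}_p\ \Z[\Omega/W_\bullet]\,[\beta^{\pm1}], \]
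where $\beta$ is the Bott class. The standard complex computing these derived colimits has a summand $\Z[\Omega/W_{J_0}]$ for each chain $J_0\subset\dots\subset J_p$ in $\gC(A)$. It is the cellular chain complex of
\[ (\Omega\times\Sigma)/W=\coprod_{\lambda\in\Omega^+}\Sigma/W_\lambda, \]
where $W_\lambda$ is the stabilizer of $\lambda$. This stabilizer is generated by simple reflections \cite[Proposition 3.12]{Ka}. The chambers indexed by the minimal coset representatives form a strict fundamental domain for $W_\lambda$ on $\Sigma$ (see \cite{Da} or \cite[Section 7]{Ki}). So $\Sigma/W_\lambda$ is a retract of $\Sigma$, and is contractible.

\medskip
\noindent
It follows that the spectral sequence is concentrated in the column $p=0$. Hence
\[ \Kth_0^\Omega(X(A))=\Z[\Omega/W],\qquad \Kth_1^\Omega(X(A))=0. \]
Under this identification the assembly map is $c_I$. Now apply Claim \ref{triangular}.
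\end{proof}

\noindent
To compute $\Kth_*(\cA)$ we use the following result.

\begin{thm}[Fima--Germain \cite{FG}]\label{FG}
Let $C_1$ and $C_2$ be separable unital $C^*$-algebras with a common unital subalgebra $B$, and assume that there are conditional expectations $C_k\to B$ for $k=1,2$. Then the full amalgamated free product fits into a six term exact sequence
\[ \cdots\to\Kth_n(B)\to\Kth_n(C_1)\oplus\Kth_n(C_2)\to\Kth_n(C_1*_BC_2)\to\Kth_{n+1}(B)\to\cdots \]
in which the first two maps are induced by the inclusions, with one change of sign.
\end{thm}

\noindent
Adjoining units shows that the same holds for nonunital algebras. The next claim checks the hypotheses.

\begin{claim}\label{amalgam}
In the situation of \eqref{split}, assume that $N$ is $2$-spherical. Then $\cA_N$ embeds in $\cA_{J_1}$ and in $\cA_{J_2}$ as the range of a conditional expectation, and $\cA_J=\cA_{J_1}*_{\cA_N}\cA_{J_2}$.
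\end{claim}

\begin{proof}
By Claim \ref{compact}, $\cA_N=\cB_N$. By \eqref{occurs}, each $\Lm_N(\lambda)$ occurs in the restriction of an $\Omega$-representation of $K_{J_k}$. So $\cA_N\to\cA_{J_k}$ is injective.

\medskip
\noindent
Choose a rank one projection $\epsilon_\lambda$ in each summand of $\cB_N$. Choose also a state $\omega_\lambda$ on the unital algebra $\epsilon_\lambda\cA_{J_k}\epsilon_\lambda$. The inclusion of $\cB_N$ is nondegenerate. So compression by its minimal central multiplier projections defines a conditional expectation from $\cA_{J_k}$ onto the $c_0$-sum
\[ \bigoplus_{\lambda\in\Omega^N}\cK(\Lm_N(\lambda))\otimes \epsilon_\lambda\cA_{J_k}\epsilon_\lambda. \]
Composing with the maps $\mathrm{id}\otimes\omega_\lambda$ gives a conditional expectation onto $\cB_N$.

\medskip
\noindent
The natural map $\cA_{J_1}*_{\cA_N}\cA_{J_2}\to\cA_J$ is onto, since each $gp_\mu$ is a finite sum of products of elements from the two factors. A nondegenerate representation of the amalgamated product is nondegenerate on both factors, as they share an approximate unit. By Claim \ref{host} and \eqref{split}, it is an $\Omega$-representation of $K_J$, and so it factors through $\cA_J$. Hence the map is injective.
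\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We show by induction on $|J|$ that $c_J$ is an isomorphism and that $\Kth_1(\cA_J)=0$. For $J=I$, this and part (1) give the theorem. If $J$ is $2$-spherical, the assertion follows from Claims \ref{compact} and \ref{triangular}.

\medskip
\noindent
Assume that it is not. The subgraph on $J$ is chordal, so it has a vertex $i$ whose neighbours are pairwise joined \cite{Di}. Let $N\subset J$ be the set of these neighbours, and put
\begin{equation}\label{elim}
J_1=J\setminus\{i\},\qquad J_2=N\cup\{i\}.
\end{equation}
Then $N$ and $J_2$ are $2$-spherical, both $J_k$ are proper subsets of $J$, and \eqref{split} holds. Claim \ref{amalgam}, Theorem \ref{FG} and the induction hypothesis give an exact sequence
\[ 0\to\Kth_1(\cA_J)\to\Z[\Omega/W_N]\stackrel{\partial}{\longrightarrow}\Z[\Omega/W_{J_1}]\oplus\Z[\Omega/W_{J_2}]\to\Kth_0(\cA_J)\to0. \]
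Here $\partial$ is the boundary map of a graph, with edge set $\Omega/W_N$ and vertex set $\Omega/W_{J_1}\sqcup\Omega/W_{J_2}$. Its components are indexed by $\Omega/W_J$.

\medskip
\noindent
The component of $\lambda\in\Omega^J$ is the quotient of the Bass--Serre tree of $W_J=W_{J_1}*_{W_N}W_{J_2}$ by the stabilizer of $\lambda$ in $W_J$. This stabilizer is generated by simple reflections, and each of them fixes a vertex of the tree. The quotient of a tree by a group generated by such elements is a tree \cite[I.5.4]{Se}. Therefore $\partial$ is injective, and its cokernel is $\Z[\Omega/W_J]$. The induced map to $\Kth_0(\cA_J)$ is $c_J$, which completes the induction.
\end{proof}

\section{Dirac induction}

\begin{proof}[Proof of Theorem \ref{dirac}]
The weights $\lambda+\rho-w\rho$ are distinct, and each is $\ge\lambda$. So only finitely many lie in $\Omega$. The coefficient of $[\Lm(\lambda')]$ in $q_*\Ind(\lambda+\rho)$ is
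\[ \sum_{w\in W}(-1)^{l(w)}\dim\Lm(\lambda')_{\lambda+\rho-w\rho}. \]
This is the coefficient of $e^{\lambda+\rho}$ in
\[ \ch\Lm(\lambda')\cdot\sum_{w}(-1)^{l(w)}e^{w\rho}=\sum_w(-1)^{l(w)}e^{w(\lambda'+\rho)}. \]
It is $1$ if $\lambda'=\lambda$ and $0$ otherwise. The classes $\Ind(\lambda+\rho)$ lie in the image of $c_I=\mathrm{As}$, so the remaining statements follow from Theorem \ref{main}.
\end{proof}

\noindent
By the denominator formula, $\sum_w(-1)^{l(w)}e^{\rho-w\rho}$ is the graded character of the exterior algebra on the positive root spaces. So $\Ind(\lambda+\rho)$ is the Euler characteristic of the Dolbeault complex of $K(A)/T$, twisted by $\lambda$, with coefficients in the universal $\Omega$-representation. The flag space is infinite dimensional, but the bound on the weights makes this index a finite sum.

\medskip
\noindent
Let us compare this with the Dominant K-homology of \cite[Section 9]{Ki}. There the compact subgroups are related by Dirac induction, whereas in $\Kth_*^\Omega(X(A))$ they are related by ordinary induction. Put $\widetilde\Omega=W(\Omega^++\rho)$, and define a functor on $\gC(A)$ by
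\[ \cD_J=\Z[\widetilde\Omega]\otimes_{\Z[W_J]}\mathrm{sgn}. \]
When $\Omega^+$ consists of all dominant weights, this is the summand of Kitchloo's functor indexed by the regular weights. In compact type, its colimit is his reduced Dominant K-homology of $X(A)$.

\begin{claim}\label{compare}
The formula $\nu\mapsto\sum_w(-1)^{l(w)}[p_{\nu-w\rho}]$ defines a natural transformation $\cD_J\to\Kth_0(\cA_J)$. It induces an isomorphism on all derived colimits over $\gC(A)$.
\end{claim}

\begin{proof}
Replacing $\nu$ by $u\nu$, with $u\in W$, translates the weights in the sum by $u$ and multiplies the sum by $(-1)^{l(u)}$. So the sum is finite, and the map is well defined and natural. The group $W$ acts freely on $\widetilde\Omega$. Hence the complex computing the derived colimits of $\cD$ is a sum of copies of the chain complex of $\Sigma$, one for each $\lambda\in\Omega^+$. Its homology is free on $\Omega^++\rho$ and lies in degree zero. By Section 6, the higher derived colimits of $\Kth_0(\cA_\bullet)$ vanish as well. In degree zero the map is an isomorphism by Theorem \ref{dirac}.
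\end{proof}

\noindent
In \cite{FHT} and \cite[Section 6]{Ki}, the Dirac family of $\Lm(\lambda)$ is identified with the generator labelled by $\lambda+\rho$. By Theorem \ref{dirac} and Claim \ref{compare}, assembly takes the generator with this label back to $[\Lm(\lambda)]$. This is the sense in which the two maps are inverse.

\section{Representations up to deformation}

\begin{proof}[Proof of Theorem \ref{deform}]
We prove the first two assertions for every $K_J$, by induction on $|J|$. By triangularity, a $W_J$-invariant function $\Omega\to\Z$ has a unique expansion $\sum n_\lambda\ch\Lm_J(\lambda)$, which is a finite sum at each weight. The character is constant in a deformation. The nonnegativity conditions are necessary by Theorem \ref{classify} (1).

\medskip
\noindent
If $J$ is $2$-spherical, then admissible representations are classified by their characters. Two with the same character, placed on the same graded space $H$, are conjugate by an element of $\prod_\mu U(H_\mu)$. This group is path connected in the strong topology, which settles this case. Otherwise choose $J_1$, $J_2$ and $N$ as in \eqref{elim}.

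\medskip
\noindent
Given a function satisfying the conditions, induction realizes it as a character of $K_{J_1}$ and of $K_{J_2}$. The two restrictions to $K_N$ are isomorphic, since $N$ is $2$-spherical. So they glue to a representation of $K_J$ by \eqref{split}.

\medskip
\noindent
Now let $\pi_0$ and $\pi_1$ be representations on $H$ with the same $T$-action. By induction there is a deformation $\sigma_t$ between their restrictions to $K_{J_1}$. The weight spaces are finite dimensional, so $\sigma_t(a)$ is norm continuous in $t$ for every $a\in\cA_{J_1}$. For $\lambda\in\Omega^N$, let $\epsilon_\lambda\in\cA_N$ project onto the highest weight line of $\Lm_N(\lambda)$. Then $\sigma_t(\epsilon_\lambda)$ is a continuous path of projections on $H_\lambda$. Choose a continuous path of isometries from its range at time $0$ to its range at time $t$, starting at the identity. Extend these equivariantly to the $K_N$-isotypical components. We obtain a strongly continuous path of unitaries $u_t$ with $u_0=1$ and $\sigma_t=u_t\sigma_0u_t^{-1}$ on $K_N$.

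\medskip
\noindent
Glue $\sigma_t$ on $K_{J_1}$ to $u_t\pi_0u_t^{-1}$ on $K_{J_2}$. This deforms $\pi_0$ to a representation $\pi'$ which agrees with $\pi_1$ on $K_{J_1}$. Since $J_2$ is $2$-spherical, $\pi'=u\pi_1u^{-1}$ on $K_{J_2}$ for some unitary $u$, and $u$ commutes with $\pi_1(K_N)$. The unitaries commuting with $\pi_1(K_N)$ form a product of finite dimensional unitary groups. A path from $u$ to $1$ in this group deforms $\pi'$ to $\pi_1$.

\medskip
\noindent
For the last assertion, write $\ch\pi=\sum n_\lambda\ch\Lm(\lambda)$. The representations
\[ \pi\oplus\bigoplus_{n_\lambda<0}\Lm(\lambda)^{\oplus|n_\lambda|}\qquad\text{and}\qquad\bigoplus_{n_\lambda>0}\Lm(\lambda)^{\oplus n_\lambda} \]
are admissible and have the same character.
\end{proof}

\section{Some related remarks}

\noindent
{\bf The affine case}.

\medskip
\noindent
Let $G$ be a simply connected simple compact Lie group. Let $K(A)$ be the central extension of the group of polynomial loops on $G$, extended by rotations, and take $\Omega=\Omega_d$.

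\medskip
\noindent
If $G\ne SU(2)$, then $A$ is $2$-spherical. So every positive energy unitary representation of this group is a sum of highest weight representations, even if continuity is only assumed on the maximal torus. For $G=SU(2)$ this fails at every level $k\ge2$, by Theorem \ref{classify} (2). Thus Zellner's theorem for smooth loops \cite{Ze} has no analogue for polynomial loops on $SU(2)$.

\medskip
\noindent
Theorem \ref{main} (2) applies to every $G$. The level $k$ part of $\Kth_0(\cA)$ is a sum of copies of the level $k$ Verlinde group, one for each nonnegative value of the lowest energy.

\bigskip
\noindent
{\bf The groups $\mathrm E_n$}.

\medskip
\noindent
These diagrams are simply laced. For $n\ge10$, a unitary representation of $K(\mathrm E_n)$ is dominant in the sense of \cite{Ki} as soon as its weights lie in the Tits cone (and it is separable). The $C^*$-algebra of these representations is a sum of algebras of compact operators, just as for a compact group. The homology of the building has the same form for every $n$, although $\mathrm E_n$ is not of compact type.

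\bigskip
\noindent
{\bf What remains open}.

\medskip
\noindent
We do not know whether the assembly map is surjective when $\Gamma(A)$ is not chordal. The first such case is a square, which has rank four. The group is still an amalgam as in \eqref{split}, but the subset $N$ is no longer $2$-spherical, and our construction of conditional expectations does not apply. We also make no claim about representations whose weights are not bounded above.

\end{document}
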